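\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\A}{\mathbf{a}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{Sparse Phase Retrieval: Short Proofs\\ of Uniqueness and Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fourier magnitude of a one-dimensional signal does not usually determine the signal, but sparsity can restore uniqueness. Jaganathan, Oymak and Hassibi proved that almost every signal whose support is not an arithmetic progression is, up to trivial ambiguities, the unique sparsest signal with its autocorrelation. We give a short, elementary proof of this theorem for every length and every sparsity. The new step is to multiply the signal by an exponential window, which shows that almost surely no cancellation occurs in any competing solution. The theorem then follows from the equality case of $|A-B|\geq|A|+|B|-1$. The proof also covers real signals.

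We then give a short, independent analysis of the same authors' two-stage algorithm at sparsity $O(n^{1/2-\eps})$, based on one counting lemma. Its convex stage has a unique solution with high probability when the signal values have finite variance. An example shows that this last assertion needs some condition on the tails.
\end{abstract}

\section{Introduction}

Detectors in crystallography, optics and astronomy record the magnitude of a Fourier transform and lose its phase. Phase retrieval is the task of reconstructing the signal from such data. For a signal $\x=(x_0,\dots,x_{n-1})\in\mathbb{C}^n$, the magnitude of the $2n$-point DFT carries the same information as the autocorrelation $\A$, given by
\begin{equation}
\nonumber a_i=\sum_{j=0}^{n-1-i}x_jx_{j+i}^\star,\qquad 0\leq i\leq n-1.
\end{equation}
Two signals are called {\em equivalent} if they are related by time-shift, conjugate-flip and global phase. Equivalent signals share their autocorrelation, so uniqueness will always mean uniqueness up to equivalence.

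Even in this sense, one autocorrelation can belong to exponentially many signals. When $\x$ is known to be sparse, it is natural to select the candidate with the fewest non-zero entries:
\begin{align}
\label{P0}
&\textrm{minimize}\hspace{1cm}\|\y\|_0\\
\nonumber &\textrm{subject to}\hspace{0.9cm}\sum_{j}y_jy_{j+i}^\star=a_i,\quad 0\leq i\leq n-1.
\end{align}
The identifiability theorem of Jaganathan, Oymak and Hassibi \cite[Theorem II.1]{joh} says that this choice is almost always correct, unless the support of $\x$ is an arithmetic progression.

\subsection{Contributions}

Our main contribution is a short proof of that theorem in its full generality (Theorem \ref{uniquethm}). Every competitor of $\x$ arises by writing $\x$ as a convolution and flipping one factor. The proof in \cite{joh} treats each zero of the competitor as a bilinear equation in the two factors, and follows the ranks and dependencies of these equations through several cases. We show instead that, for almost every $\x$, such an equation can hold only if each of its terms vanishes. This takes a few lines and replaces the whole case analysis.

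As a complement, we reprove the noiseless guarantee for the two-stage algorithm TSPR \cite[Theorem III.1]{joh}. Two short lemmas replace the seven used there for support recovery, and they also give the degree bound needed in the second stage. An averaging argument then replaces the theorems of Hajnal--Szemer\'edi and Dirac. The two parts of the paper can be read separately.

{\em Remark:} We prove recovery for every continuous distribution of the signal values. The additional claim in \cite{joh} that the convex program has only the rank-one solution fails for very heavy tails, and we prove it under finite variance. We do not treat noisy measurements.

\subsection{Related Work}

The closest work is \cite{joh} itself. The surveys \cite{overview,bbe} quote its identifiability theorem, and we know of no other proof. We keep three ingredients of the original argument: the factorization of competing solutions, which is classical \cite{rs,bp}; the idea of counting parameters; and the characterization of arithmetic progressions by small sumsets, which is also classical \cite{nathanson}. Exponential weighting is a standard way of moving the zeros of a $z$-transform \cite{os}. We have not seen it used to exclude cancellation in this problem.

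Other uniqueness results have different hypotheses. Ranieri et al.\ \cite{ranieri} require all pairwise distances in the support to be distinct. Beinert and Plonka \cite{bp2} use additional time-domain data. Bendory and Edidin \cite{be} formulate a conjectural analogue for the periodic autocorrelation, which our argument does not address.

The algorithm of Section \ref{sec:TSPR}, and the use of uniquely occurring distances and $2\times2$ minors in its analysis, are from \cite{joh}; see also \cite{jh}. Novikov and White \cite{nw} develop intersection methods in higher dimensions. Zhang and Zhang \cite{zz} derive stability estimates in the periodic setting from degree bounds for the graph of unique differences. Our selection of successive representations in Lemma \ref{typical} is in the spirit of Erd\H{o}s and Tetali \cite{et}. The obstruction behind our heavy-tailed example is known in minimum trace factor analysis \cite{scpw}.

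\section{Identifiability}
\label{sec:ident}

{\em Definition}: A finite set of integers is {\em aperiodic} if it is not an arithmetic progression.

For example, $\{0,2,3\}$ is aperiodic, while $\{1,4,7\}$ is not. An aperiodic subset of $\{0,\dots,n-1\}$ has between $3$ and $n-1$ elements.

\begin{thm}
\label{uniquethm}
Let $S\subseteq\{0,\dots,n-1\}$ be an aperiodic set of size $k$. For Lebesgue-almost every complex signal $\x$ with support $S$, every signal that has the same autocorrelation and at most $k$ non-zero entries is equivalent to $\x$. Thus (\ref{P0}) uniquely recovers almost all $k$-sparse signals with aperiodic support, for each $3\leq k\leq n-1$.
\end{thm}
\begin{proof}[Proof outline]
A competitor $\y$ comes from a factorization of $\x$ into two signals, with supports $A$ and $B$, by flipping the second. For almost every $\x$ we obtain
\begin{equation}
\label{chain}
k\ \geq\ \|\y\|_0\ =\ |A-B|\ \geq\ |A|+|B|-1\ \geq\ k.
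\end{equation}
The equality expresses the absence of cancellation. The last inequality holds because $k$ free entries cannot be described by fewer than $k$ parameters. Equality throughout forces either a trivial factor or an arithmetic progression. The complete proof is in Appendix \ref{appA}.
\end{proof}

{\em Remarks:} (i) The same proof applies to almost every {\em real} signal with support $S$, even against complex competitors.

(ii) The exceptional set is semialgebraic, by the Tarski--Seidenberg theorem. Being null, it has real dimension at most $2k-1$, which is the bound given in \cite{joh}.

\section{Two-stage Sparse Phase Retrieval (TSPR)}
\label{sec:TSPR}

TSPR first computes a support $U$ from $W=\{i:a_i\neq0\}$, using Algorithm \ref{supportalg} below. It then looks for the matrix $\x\x^\star$ by solving, over Hermitian matrices,\footnote{For real signals and real symmetric $\M$, this is the program of \cite{joh} with $\lambda=0$. We write the constraints so that they also apply to complex signals.}
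\begin{align}
\label{SDP}
&\textrm{minimize}\hspace{0.7cm}\trace(\M)\\
\nonumber &\textrm{subject to}\hspace{0.6cm}\textstyle\sum_jM_{j,j+i}=a_i,\quad 0\leq i\leq n-1,\\
\nonumber &\hspace{2cm}M_{vw}=0\ \textrm{ unless } v,w\in U,\qquad \M\succcurlyeq0.
\end{align}
The constraint with $i=0$ fixes the trace, so every feasible matrix is a solution. We say {\em with high probability} for probability tending to one as $n\to\infty$.

\begin{thm}
\label{tsprthm}
Fix $\eps>0$ and suppose that
\begin{enumerate}[(i)]
\item each index belongs to the support $V$ of $\x$ independently with probability $s/n$;
\item $s\to\infty$ and $s=O(n^{1/2-\eps})$;
\item given $V$, the values on $V$ are i.i.d.\ with a fixed continuous (that is, atomless) distribution.
\end{enumerate}
Then, with high probability, $U$ is the support of a signal $\x'$ equivalent to $\x$, and $\x'$ can be read off, up to global phase, from any solution of (\ref{SDP}). If the distribution has finite variance, then with high probability $\x'\x'^\star$ is the only solution.
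\end{thm}
\begin{proof}
Combine Theorems \ref{supportthm} and \ref{signalthm}. Shifting or conjugate-flipping the signal transforms the feasible set of (\ref{SDP}) in the same way, so the second stage may be analyzed with $U=V$.
\end{proof}

\subsection{Support Recovery}

Almost surely, $W$ is the set of distances between points of $V$, including $0$. Indeed, given such a distance $i>0$, take the least $j$ with $j,j+i\in V$. The value $x_j$ enters $a_i$ only through the term $x_jx_{j+i}^\star$. Conditioning on the other values shows that $a_i\neq0$ almost surely.

Write $V=\{v_0<\dots<v_{k-1}\}$. After a reflection we may assume that $v_1-v_0\leq v_{k-1}-v_{k-2}$. The algorithm aims at the numbers $u_j=v_j-v_0$.

\begin{algorithm}
\caption{Support recovery \cite{joh}}
\label{supportalg}
\textbf{Input:} Distance set $W$ and $t=\lfloor(\log s)^{1/3}\rfloor$\\
\textbf{Output:} Integer set $U$
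\begin{enumerate}[1.]
\item Let $L$ and $L-u_1$ be the largest and second largest elements of $W$.
\item Set $Z=\{0\}\cup(W\cap(W+u_1))$.
\item Join two points of $Z$ if their distance lies in $W$ and no other pair in $Z$ has that distance. Let $u_0<\dots<u_t$ be the smallest $t+1$ neighbors of $L$.
\item Return $U=\{u_0,\dots,u_{t-1}\}\cup\bigcap_{q=0}^t(W+u_q)$.
\end{enumerate}
\end{algorithm}

\begin{thm}
\label{supportthm}
Under (i)--(iii), Algorithm \ref{supportalg} returns $V$, up to shift and reflection, with high probability.
\end{thm}
\begin{proof}
A first-moment count excludes the few additive coincidences that could mislead the algorithm. The argument is in Appendix \ref{appB}.
\end{proof}

\subsection{Signal Recovery with Known Support}

Let $\Gamma$ be the graph on $V$ in which distinct points $v,w$ are adjacent, written $v\sim w$, if no other pair in $V$ has distance $|v-w|$. The constraint of (\ref{SDP}) at that distance has a single term. For $U=V$, every solution therefore satisfies
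\begin{equation}
\label{edges}
M_{vw}=x_vx_w^\star\qquad\textrm{whenever } v\sim w.
\end{equation}
A triangle $u,v,w$ gives $|x_u|^2=|M_{uv}M_{uw}/M_{vw}|$. If $\Gamma$ is connected, choosing the phase of $x_u$ and following (\ref{edges}) along paths gives all of $\x$. This is how the signal is read off.

\begin{thm}
\label{signalthm}
Under (i)--(iii), with high probability $\Gamma$ is connected and contains a triangle. If the values have finite variance, then with high probability $\x\x^\star$ is the only solution of (\ref{SDP}) with $U=V$.
\end{thm}
\begin{proof}
See Appendix \ref{appC}, which also shows that the variance assumption cannot simply be dropped.
\end{proof}

\section{Conclusions}

An exponential window preserves the support of a signal and carries its factorizations along, but it destroys every cancellation in a product with one factor flipped. This reduces the identifiability of sparse signals to an elementary fact about sumsets. The noiseless guarantee for TSPR reduces to a count of short additive relations in a random set.

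\appendices

\section{Proof of Theorem \ref{uniquethm}}
\label{appA}

Identify a signal with the Laurent polynomial $X(z)=\sum_jx_jz^j$, and put $\tilde X(z)=\sum_jx_j^\star z^{-j}$. The operation $X\mapsto\tilde X$ is a multiplicative involution. Two signals have the same autocorrelation exactly when $X\tilde X=Y\tilde Y$. They are equivalent exactly when $Y=cz^mX$ or $Y=cz^m\tilde X$, with $|c|=1$ and $m\in\mathbb{Z}$.

Shift $S$ so that $\min S=0$. A {\em factorization} of a polynomial $X$ with support $S$ is a pair of polynomials $(G,H)$ with $X=GH$ and $H(0)=1$. Each $X$ has finitely many factorizations, since $H$ is determined by a selection of roots of $X$. We write $g_i,h_j$ for the coefficients, and $A=\supp G$, $B=\supp H$.

The first two lemmas are classical, and we include their proofs for completeness.

\begin{lem}
\label{fliplem}
If $X$ has support $S$ and $Y\tilde Y=X\tilde X$, then $Y=cz^mG\tilde H$ for some factorization $(G,H)$ of $X$, with $|c|=1$.
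\end{lem}
\begin{proof}
The ring $\mathbb{C}[z,z^{-1}]$ has unique factorization, and its units are the non-zero monomials. Write $X=GH$ and $Y=GK$ with $H,K$ coprime, adjusting by a unit so that $H$ is a polynomial with $H(0)=1$. Then $G$ is a polynomial too. Cancelling $G\tilde G$ gives $H\tilde H=K\tilde K$. By coprimality $K\mid\tilde H$ and $H\mid\tilde K$, and the latter means $\tilde H\mid K$. Hence $K=cz^m\tilde H$, and $H\tilde H=K\tilde K$ gives $|c|=1$.
\end{proof}

\begin{lem}
\label{sumlem}
Finite non-empty sets $A,C\subset\mathbb{Z}$ satisfy $|A+C|\geq|A|+|C|-1$. If equality holds and $|A|,|C|\geq2$, then $A$ and $C$ are arithmetic progressions with the same difference.
\end{lem}
\begin{proof}
List the elements $\alpha_i$ of $A$ and $\gamma_j$ of $C$ in increasing order. Walk from the smallest sum $\alpha_i+\gamma_j$ to the largest, raising one index by one at each step. Every such walk meets $|A|+|C|-1$ increasing sums. If there are no other sums, all walks give the same list. Comparing two walks that differ at one position gives $\alpha_{i+1}+\gamma_j=\alpha_i+\gamma_{j+1}$ for all $i,j$.
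\end{proof}

Part (ii) of the next lemma is the key step.

\begin{lem}
\label{keylem}
For almost every $X$ with support $S$, every factorization $(G,H)$ of $X$ satisfies
\begin{enumerate}[(i)]
\item $|A|+|B|-1\geq k$;
\item $\supp(G\tilde H)=A-B$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix one of the finitely many possible pairs $(A,B)$. The $k$ coefficients $x_j$, $j\in S$, are polynomials in the $|A|+|B|-1$ coefficients of $G$ and $H$ other than $h_0=1$. Any $k$ polynomials in fewer than $k$ variables are algebraically dependent. So if $|A|+|B|-1<k$, then $X$ lies in the zero set of a fixed non-zero polynomial, which is null.

(ii) Let $E$ be the set of $X$ with support $S$ that have a factorization violating (ii). The offending pairs $(G,H)$ are described by finitely many real polynomial equations and non-equations. They form a $\sigma$-compact set, so their image $E$ is measurable.

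Fix any $X$ with support $S$, and put $X_\rho(z)=X(\rho z)$ for real $\rho>0$. The factorizations of $X_\rho$ are the pairs $(G_\rho,H_\rho)$, where $(G,H)$ is a factorization of $X$. The coefficient of $z^d$ in $G_\rho\widetilde{H_\rho}$ is
\begin{equation}
\label{window}
\sum_{i\in A,\ j\in B,\ i-j=d}g_ih_j^\star\,\rho^{\,i+j}.
\end{equation}
Since $i-j$ is fixed, the exponents $i+j$ are distinct. Thus for each $d\in A-B$, the sum (\ref{window}) is a non-zero polynomial in $\rho$. There are finitely many choices of $(G,H)$ and $d$, so $X_\rho\in E$ for only finitely many $\rho$.

The map $X\mapsto X_\rho$ is linear on $\mathbb{C}^S$, with real determinant $\rho^N$, where $N=2\sum_{j\in S}j$. By Fubini's theorem,
\begin{equation}
\nonumber 0=\int\!\!\int_1^2\mathbf{1}_E(X_\rho)\,d\rho\,dX=\vol(E)\int_1^2\rho^{-N}d\rho.
\end{equation}
Hence $E$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniquethm}]
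Let $X$ be as in Lemma \ref{keylem}, and let $Y$ have the same autocorrelation and at most $k$ terms. Write $X=GH$ and $Y=cz^mG\tilde H$ by Lemma \ref{fliplem}. Lemma \ref{keylem} and Lemma \ref{sumlem}, with $C=-B$, give (\ref{chain}). Therefore
\begin{equation}
\nonumber |A-B|=|A|+|B|-1=k.
\end{equation}
Suppose $|A|,|B|\geq2$. Then $A$ and $B$ are progressions with the same difference, so $A+B$ is a progression with $k$ terms. It contains the $k$-element set $S=\supp(GH)$ and hence equals $S$, contrary to aperiodicity.

So $H$ or $G$ is constant. In the first case $Y=cz^mX$. In the second, $Y=c(g_0/g_0^\star)z^m\tilde X$. In both cases $Y$ is equivalent to $X$.
\end{proof}

For real signals, use Lebesgue measure on $\mathbb{R}^S$ in Lemma \ref{keylem}, still allowing complex factors. The only change is that $N$ is halved.

\section{Proof of Theorem \ref{supportthm}}
\label{appB}

Put $p=s/n$ and $r=\lceil3/\eps\rceil$. Split $\{0,\dots,n-1\}$ into $b=\lceil s/\log s\rceil$ intervals, called {\em blocks}, whose lengths differ by at most one. Each block $I$ has $p|I|=(1+o(1))\log s$. Let $J_0$ be the union of the first two and the last two blocks.

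A {\em form} is a non-zero formal sum $f=\sum_vf_v[v]$ over $0\leq v<n$, with integer coefficients and $\sum_v|f_v|\leq6$. Its {\em value} is $\sum_vf_vv$. Its {\em weight} is $p^{|\supp f|}$, the probability that its support lies in $V$. It is {\em $J$-local} if at most two points of its support lie outside $J$.

\begin{lem}
\label{count}
Let $J$ be a union of at most four blocks and let $\ell\in\mathbb{Z}$. The $J$-local forms of value $\ell$ have total weight $O(n^{-\eps})$, uniformly in $J$ and $\ell$.
\end{lem}
\begin{proof}
Fix the number of support points, their coefficients, and which of them lie in $J$. There are $O(1)$ choices. Single out one point, outside $J$ if possible. Its position is determined by the others, so it contributes a factor $p$. Summing over the position of any other point gives a factor $p|J|=O(\log s)$ if it lies in $J$, and at most $pn=s$ otherwise. The latter happens at most once. The total is $O(ps\log^5s)=O(n^{-\eps})$.
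\end{proof}

\begin{lem}
\label{typical}
With high probability, $V$ has the following properties.
\begin{enumerate}[(a)]
\item $k\geq s/2$, and the first and last blocks each contain more than $t$ points of $V$.
\item If $y_1+y_2+y_3=y_4+y_5+y_6$, with all six terms in $V$ and at least four of them in $J_0$, then the two sides have the same terms, counted with multiplicity.
\item For every block $I$ and every $0\leq\ell<n$, at most $3r$ points $w\in V\cap I$ admit a representation
\begin{equation}
\nonumber \ell=w+\alpha-\beta,\qquad\alpha,\beta\in V,\quad\beta\neq w.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Property (a) follows from Chebyshev's inequality, as $t=o(\log s)$. A violation of (b) gives a $J_0$-local form of value $0$ supported in $V$. This has probability $O(n^{-\eps})$ by Lemma \ref{count}.

For (c), fix $I$ and $\ell$. Call a sequence of $r$ forms a {\em chain} if each is $I$-local, has value $\ell$, and has a support point not used by its predecessors. If (c) fails for $(I,\ell)$, then some chain is supported in $V$: choose forms $[w]+[\alpha]-[\beta]$ one at a time, always with an unused $w$. This is possible because fewer than $3r$ points have been used, and $w$ is in the support because $\beta\neq w$.

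Split each form of a chain into its old part, on previously used points, and its new part, which is again an $I$-local form. The new parts have disjoint supports, and the chain is supported in $V$ with probability equal to the product of their weights. Given the preceding forms, there are $O(1)$ possible old parts, and each fixes the value of the new part. Applying Lemma \ref{count} $r$ times, the expected number of chains supported in $V$ is $O(n^{-\eps r})=O(n^{-3})$. A union bound over at most $n^2$ pairs $(I,\ell)$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{supportthm}]
Assume (a)--(c), with $n$ large enough that $t\geq3r$ and $b\geq4$. These properties survive reflecting $V$ together with the blocks, so we may assume $v_1-v_0\leq v_{k-1}-v_{k-2}$. Put $u_j=v_j-v_0$.

{\em Steps 1 and 2.} The two largest distances are $L=u_{k-1}$ and $L-u_1$, so Step 1 is correct. We also have
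\begin{equation}
\label{contain}
u_j\in W+u_q\qquad\textrm{for } j\geq q.
\end{equation}
In particular, $V-v_0\subseteq Z\subseteq W$.

{\em Step 3.} Every distance in $W$ is realized within $V-v_0$. By the uniqueness required of an edge, both ends of every edge lie in $V-v_0$. It remains to show that $u_q$ is joined to $L$ for each $q\leq t$. So let $z,z'\in Z$ satisfy $z'-z=L-u_q$. We must show that $z'=L$.

Write $z'=v_j-v_i$. Since $z'\geq L-u_q$, we have $v_i\leq v_q$ and $v_{k-1}-v_j\leq u_q$. By (a), $v_0,\dots,v_t$ lie in the first block and $v_{k-1}$ in the last. Hence $v_i,v_j\in J_0$. Writing $z=\alpha-\beta$ with $\alpha\geq\beta$ in $V$, we get
\begin{equation}
\nonumber v_j+v_q+\beta=v_i+v_{k-1}+\alpha.
\end{equation}
By (b), $v_{k-1}$ occurs equally often on both sides. Now $v_q\neq v_{k-1}$, and $\beta=v_{k-1}$ implies $\alpha=v_{k-1}$. Hence $v_j=v_{k-1}$.

As $z'$ is a non-zero element of $Z$, we can also write $z'-u_1=\alpha'-\beta'$ with $\alpha'\geq\beta'$ in $V$. This reads
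\begin{equation}
\nonumber v_{k-1}+v_0+\beta'=v_i+v_1+\alpha'.
\end{equation}
By (b), $v_0$ occurs equally often on both sides. Since $\alpha'=v_0$ implies $\beta'=v_0$, we get $v_i=v_0$. Thus $z'=L$.

{\em Step 4.} By (\ref{contain}), the output contains $V-v_0$. Suppose that $l\in\bigcap_{q=0}^t(W+u_q)$ and that $\ell=l+v_0$ is not in $V$. We have $0\leq\ell<n$, because $l\in W$. For each $q\leq t$ we can write $\ell=v_q+\alpha-\beta$ with $\alpha,\beta\in V$, and $\beta\neq v_q$ because $\ell\notin V$. This contradicts (c) for the first block, since $t+1>3r$.
\end{proof}

\section{Proof of Theorem \ref{signalthm}}
\label{appC}

\begin{proof}
Assume (a) and (c) of Lemma \ref{typical}. If $w\neq v$ is not adjacent to $v$ in $\Gamma$, then $v-w=\alpha-\beta$ for some $\alpha,\beta\in V$ with $\beta\neq w$. By (c) with $\ell=v$, each block contains at most $3r$ such points $w$. So each vertex has at most $D=3rb+1=o(k)$ non-neighbors, counting itself. For large $n$, any two vertices have a common neighbor. Hence $\Gamma$ is connected and contains a triangle.

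Now let the values have finite second moment $\mu$. Choose a constant $K$ with $\mathbb{E}\big[|x_w|^2\mathbf{1}_{|x_w|^2>K}\big]<\mu/4$. The sum of $|x_w|^2$ over any set of at most $D$ points is bounded by
\begin{equation}
\nonumber DK+\sum_{w\in V}|x_w|^2\mathbf{1}_{|x_w|^2>K}.
\end{equation}
By the law of large numbers, with high probability this bound is below $k\mu/3$, while $\|\x\|_2^2>2k\mu/3$. Then
\begin{equation}
\label{majority}
\sum_{w\sim v}|x_w|^2>\sum_{w\not\sim v}|x_w|^2\qquad\textrm{for all } v\in V.
\end{equation}

Let $\M$ be feasible, and write $M_{ww}=(1+\delta_w)|x_w|^2$. For $v\sim w$, positive semidefiniteness and (\ref{edges}) give $(1+\delta_v)(1+\delta_w)\geq1$. By the AM--GM inequality, $\delta_v+\delta_w\geq0$. The trace constraint gives $\sum_w\delta_w|x_w|^2=0$, so the least of the $\delta_w$ is some $\delta_v=-\gamma\leq0$. We have $\delta_w\geq\gamma$ for the neighbors of $v$, and $\delta_w\geq-\gamma$ for all other $w$. Therefore
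\begin{equation}
\nonumber 0=\sum_w\delta_w|x_w|^2\geq\gamma\Big(\sum_{w\sim v}|x_w|^2-\sum_{w\not\sim v}|x_w|^2\Big).
\end{equation}
By (\ref{majority}), $\gamma=0$, and so every $\delta_w$ vanishes.

The matrix with entries $M_{vw}/(x_vx_w^\star)$, for $v,w\in V$, is thus a Gram matrix of unit vectors. By (\ref{edges}), adjacent vectors have inner product $1$ and so coincide. Since $\Gamma$ is connected, they all coincide, and $\M=\x\x^\star$.
\end{proof}

{\em Remark:} Theorem III.3 of \cite{joh} is stated for any continuous distribution, but its proof invokes a concentration bound that needs light tails. The following example shows that some restriction is necessary.

Take $s=n^{1/5}$. The expected number of repeated distances is $O(s^4/n)$, so $\Gamma$ is complete with high probability. Take values $e^{1/\xi}$, with $\xi$ uniform on $(0,1)$, and let $\xi_1<\xi_2$ be the two smallest of the $k$ samples. The ratio $\xi_1/\xi_2$ is uniform on $(0,1)$, and $\xi_2$ has mean $2/(k+1)$. So with high probability $1-\xi_1/\xi_2\geq k^{-1/4}$ and $\xi_2\leq k^{-1/2}$, which gives $1/\xi_1-1/\xi_2\geq k^{1/4}>\log k$. The largest value $x_u$ then exceeds the sum $\sigma$ of the others.

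Let $\Delta$ be diagonal, with $\Delta_{uu}=-\sigma$ and $\Delta_{vv}=x_v$ for $v\neq u$. Its trace is zero. For real $\y$, put $\tau=\sum_{v\neq u}x_vy_v$. For $\eta>0$, the Cauchy--Schwarz inequality gives
\begin{equation}
\nonumber \y^T(\x\x^T+\eta\Delta)\y\geq(x_uy_u+\tau)^2-\eta\sigma y_u^2+\eta\tau^2/\sigma.
\end{equation}
The right side is a quadratic form in $(y_u,\tau)$ with a positive coefficient of $\tau^2$. Its determinant $\eta(x_u^2/\sigma-\sigma-\eta)$ is positive for small $\eta$. Hence $\x\x^T+\eta\Delta$ is a second solution of (\ref{SDP}). The signal can still be read off from it through (\ref{edges}).

\end{document}
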